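\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\m}{\operatorname{m}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}

\title{An elementary proof of Rogers's $_5F_4$ transformations and
three-variable Mahler measure identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rogers used modular parameterizations to reduce two families of
three-variable Mahler measures to $_5F_4$ functions. We derive both of
his identities from one summation-by-parts formula for finite sums. The
proof is self-contained, needs neither modular forms nor a computer, and
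gives his $_3F_2$ transformations along the way.
\end{abstract}

\section{Introduction}\label{intro}

The purpose of this note is to give a short proof of a theorem of Rogers
\cite{Ro}. Write $\m(P)$ for the Mahler measure of a Laurent polynomial
$P(x,y,z)$, that is, the mean of $\log|P|$ over the torus
$|x|=|y|=|z|=1$. The theorem concerns two families studied by Bertin
\cite{Be},
\begin{align*}
g_1(w)&=\m\left(w+x+x^{-1}+y+y^{-1}+z+z^{-1}\right),\\
g_2(w)&=\m\bigl(-w+4+(x+x^{-1})(y+y^{-1})\\
&\qquad\qquad+(x+x^{-1})(z+z^{-1})+(y+y^{-1})(z+z^{-1})\bigr),
\end{align*}
and two families of hypergeometric type,
\begin{align*}
f_3(w)&=\m\left(w-(x+x^{-1})^2(y+y^{-1})^2(1+z)^3z^{-2}\right),\\
f_4(w)&=4\m\left(x^4+y^4+z^4+1+w^{1/4}xyz\right).
\end{align*}
It expresses $g_1$ through $f_4$, and $g_2$ through $f_3$
\cite[Theorem 2.5]{Ro}. For example, if $|w|$ is large then
\[
g_2(w)=-\frac1{15}f_3\left(\frac{(16-w)^3}{w^2}\right)
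+\frac8{15}f_3\left(-\frac{(4-w)^3}{w}\right).
\]
The full statement is Theorem \ref{main} below, and Corollary \ref{5F4}
gives the equivalent $_5F_4$ transformations.

Rogers's proof combines Bertin's $q$-expansions with Ramanujan's theories
of elliptic functions in signatures $3$ and $4$, a table of modular
equations, and a machine computation of resultants. By differentiating,
he then obtained two $_3F_2$ transformations, one of which is implicit in
the work of Chan, Chan and Liu \cite{CCL}. Such transformations amount to
binomial formulas for the Domb and Almkvist--Zudilin numbers. Chan and
Zudilin derived formulas of this kind from modular forms \cite{CZ}, and
related transformations are treated by differential equations in
\cite{ASZ}.

The closest earlier work is that of Z.-H. Sun
\cite[Lemmas 3.1, 3.2, 4.1 and Eq.~(5.2)]{Su}. He verified the binomial
formulas by showing that their two sides obey the same recurrence, and he
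recovered the first $_3F_2$ transformation in this way. Six sums are
involved, one of them a double sum, and the recurrences are obtained in
Maple, from Zeilberger's algorithm and a package for double sums.

We will also compare recurrences, but we will get them by hand. The new
ingredient is Lemma \ref{key}, whose proof uses little more than the
factorization of a difference of cubes. It handles three of the six sums
at once, including the double sum. Since it also holds at negative
integers, two more follow from the reflection $n\mapsto-1-n$. The
recurrence for the sixth is classical, and we include its short proof.
This is done in Section \ref{sums}. In Section \ref{mahler} we will
integrate the resulting $_3F_2$ transformations. The rational
coefficients in each of Rogers's identities then appear as the linear
relation among three polynomials of degree at most one.

\section{Binomial sums and transformations for the $_3F_2$ function}
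\label{sums}

Let $\varphi(t)=\sum_{n\ge0}t^n/n!^2$, and define $a_n$ and $b_n$ by
\begin{equation}\label{ab}
\varphi(t)^4=\sum_{n=0}^\infty\frac{a_n}{n!^2}t^n,\qquad
\varphi(t)^3=\sum_{n=0}^\infty\frac{b_n}{(2n)!}t^n.
\end{equation}
Vandermonde's identity gives $\varphi^2=\sum\binom{2n}{n}t^n/n!^2$, so
these are the sequences of \cite{Ro}:
\[
a_n=\sum_{k=0}^n\binom nk^2\binom{2k}{k}\binom{2n-2k}{n-k},\qquad
b_n=\binom{2n}{n}\sum_{k=0}^n\binom nk^2\binom{2k}{k}.
\]
We first recall their recurrences, using the standard method for powers
of a solution of a second-order equation \cite{BMW,BS}.

\begin{lemma}\label{bessel}
Put $h_n=b_n/(2n)!$ and $h_{-1}=a_{-1}=0$. For $n\ge0$,
\begin{gather}
(n+1)^4h_{n+1}-(10n^2+10n+3)h_n+9h_{n-1}=0,\label{rech}\\
(n+1)^3a_{n+1}-2(2n+1)(5n^2+5n+2)a_n+64n^3a_{n-1}=0.\label{reca}
\end{gather}
\end{lemma}

\begin{proof}
Let $\theta=t\,\dd/\dd t$, so that $\theta^2\varphi=t\varphi$. Define
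$L_0=1$, $L_1=\theta$ and $L_{j+1}=\theta L_j-j(N-j+1)tL_{j-1}$. By the
product rule and induction,
\[
L_j\varphi^N=N(N-1)\cdots(N-j+1)\,\varphi^{N-j}(\theta\varphi)^j,
\]
and so $L_{N+1}\varphi^N=0$. For $N=3$ we have $L_2=\theta^2-3t$,
$L_3=\theta^3-t(7\theta+3)$ and
\[
L_4=\theta^4-t(10\theta^2+10\theta+3)+9t^2.
\]
For $N=4$ we have $L_2=\theta^2-4t$, $L_3=\theta^3-t(10\theta+4)$ and
\begin{align*}
L_4&=\theta^4-t(16\theta^2+14\theta+4)+24t^2,\\
L_5&=\theta^5-2t(2\theta+1)(5\theta^2+5\theta+2)+64t^2(\theta+1).
\end{align*}
Now take the coefficient of $t^{n+1}$ in $L_{N+1}\varphi^N=0$.
\end{proof}

Write $(y)_k=y(y+1)\cdots(y+k-1)$, with $(y)_0=1$. Given an integer
$r\ge1$ and arbitrary weights $\gamma_0=1,\gamma_1,\gamma_2,\dots$, put
\begin{equation}\label{S}
e_k(n)=(-n)_{rk}\,(n+1)_k,\qquad S(n)=\sum_{k\ge0}\gamma_ke_k(n).
\end{equation}
This sum is finite for \emph{every} integer $n$: for large $k$, the first
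factor of $e_k(n)$ vanishes if $n\ge0$, and the second vanishes if $n<0$.
Notice that $S(0)=S(-1)=1$.

\begin{lemma}\label{key}
For every $n\in\mathbb Z$,
\begin{multline}\label{keyeq}
(n+1)^3\bigl(S(n+1)-S(n)\bigr)-r^2n^3\bigl(S(n)-S(n-1)\bigr)\\
=(r+1)(n+1+rn)\sum_{k\ge0}\delta_ke_k(n),
\end{multline}
where
\[
\delta_k=k(n+1-rn+rk)\,\gamma_k-r^2(rk-n)_{r-1}(k+1)^4\,\gamma_{k+1}.
\]
\end{lemma}

\begin{proof}
For $k\ge1$ let $\alpha=n+1-rk$, $\beta=n+k$ and
$p_k=-(-n)_{rk-1}(n+1)_{k-1}$. By Eq.~\eqref{S},
\[
e_k(n+1)=\beta(\beta+1)p_k,\qquad e_k(n)=\alpha\beta p_k,\qquad
e_k(n-1)=\alpha(\alpha-1)p_k.
\]
Since $\beta+1-\alpha=(r+1)k$, the left-hand side of Eq.~\eqref{keyeq} is
\[
(r+1)\sum_{k\ge1}k\gamma_kp_k\left((n+1)^3\beta-r^2n^3\alpha\right).
\]
Substitute
\[
(n+1)^3=r^3k^3+\alpha\left((n+1)^2+(n+1)rk+r^2k^2\right),\qquad
n^3=-k^3+\beta(n^2-nk+k^2),
\]
and use $\alpha+r\beta=n+1+rn$. This gives
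\[
(n+1)^3\beta-r^2n^3\alpha
=(n+1+rn)\left((n+1-rn+rk)\alpha\beta+r^2k^3\right).
\]
The left-hand side of Eq.~\eqref{keyeq} is therefore $(r+1)(n+1+rn)$ times
\[
\sum_{k\ge1}k(n+1-rn+rk)\gamma_ke_k(n)+r^2\sum_{k\ge1}k^4\gamma_kp_k.
\]
Finally, $p_{k+1}=-(rk-n)_{r-1}e_k(n)$ for $k\ge0$. Hence the second sum
is finite, and replacing $k$ by $k+1$ in it completes the proof.
\end{proof}

We need the cases $r=1,2,3$. Let $S_1$, $S_2$ and $S_3$ be the sums
\eqref{S} with the weights
\begin{equation}\label{weights}
\gamma_k=\frac{h_k}{9^k}\quad(r=1),\qquad
\gamma_k=\frac{(2k)!}{16^k\,k!^5}\quad(r=2),\qquad
\gamma_k=\frac1{27^k\,k!^4}\quad(r=3).
\end{equation}
In this notation the binomial formulas of \cite{CZ} and \cite{Su} read as
follows.

\begin{proposition}\label{binomial}
For $n\ge0$,
\begin{align}
a_n&=4^nS_2(n)=16^nS_2(-1-n),\label{domb}\\
9^nS_1(n)&=3^nS_3(n)=27^nS_3(-1-n).\label{az}
\end{align}
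\end{proposition}

\begin{proof}
In each case the sum on the right of Eq.~\eqref{keyeq} is a multiple of
$S_r(n)$. If $r=2$, then $(k+1)^4\gamma_{k+1}=\frac18(2k+1)\gamma_k$, so
\[
\delta_k=\left(k(1-n+2k)-\tfrac12(2k-n)(2k+1)\right)\gamma_k
=\tfrac12n\,\gamma_k.
\]
If $r=3$, then $(k+1)^4\gamma_{k+1}=\frac1{27}\gamma_k$, so
\[
\delta_k=\left(k(1-2n+3k)-\tfrac13(3k-n)(3k-n+1)\right)\gamma_k
=-\tfrac13n(n-1)\,\gamma_k.
\]
If $r=1$, then Eq.~\eqref{rech} gives
$9\delta_k=\gamma_{k-1}-(k^2+k+3)\gamma_k$, where $\gamma_{-1}=0$. In this
case $e_{k+1}(n)=(k^2+k-n^2-n)e_k(n)$, and hence
\[
9\sum_{k\ge0}\delta_ke_k(n)
=\sum_{k\ge0}\gamma_k\left(e_{k+1}(n)-(k^2+k+3)e_k(n)\right)
=-(n^2+n+3)S_1(n).
\]
Lemma \ref{key} now shows that, for all $n\in\mathbb Z$,
\begin{equation}\label{recS}
(n+1)^3S_r(n+1)-P_r(n)S_r(n)+r^2n^3S_r(n-1)=0,
\end{equation}
where
\begin{alignat*}{2}
P_1(n)&=(n+1)^3+n^3-\tfrac29(2n+1)(n^2+n+3)
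&&=\tfrac19(2n+1)(7n^2+7n+3),\\
P_2(n)&=(n+1)^3+4n^3+\tfrac32n(3n+1)
&&=\tfrac12(2n+1)(5n^2+5n+2),\\
P_3(n)&=(n+1)^3+9n^3-\tfrac43n(n-1)(4n+1)
&&=\tfrac13(2n+1)(7n^2+7n+3).
\end{alignat*}
As in Ap\'ery's recurrence, $P_r(-1-n)=-P_r(n)$. Replacing $n$ by $-1-n$
in Eq.~\eqref{recS} and multiplying by $-r^{2n}$, we see that
$r^{2n}S_r(-1-n)$ satisfies the same recurrence as $S_r(n)$.

It follows that the three sequences in Eq.~\eqref{domb} all satisfy
Eq.~\eqref{reca}, and that the three sequences in Eq.~\eqref{az} all
satisfy the Almkvist--Zudilin recurrence \cite{AZ}
\[
(n+1)^3d_{n+1}-(2n+1)(7n^2+7n+3)d_n+81n^3d_{n-1}=0.
\]
The last term of either recurrence vanishes at $n=0$, so a solution is
determined for $n\ge0$ by its value at $n=0$. All six sequences equal $1$
there.
\end{proof}

Next we pass to generating functions. Let $A(x)=\sum a_nx^n$,
$B(x)=\sum b_nx^n$, and
\begin{align*}
F_3(x)&=\sum_{n=0}^\infty\frac{(2n)!\,(3n)!}{n!^5}x^n
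={_3F_2}\left(\substack{\frac13,\frac12,\frac23\\1,1};108x\right),\\
F_4(x)&=\sum_{n=0}^\infty\frac{(4n)!}{n!^4}x^n
={_3F_2}\left(\substack{\frac14,\frac12,\frac34\\1,1};256x\right).
\end{align*}
By Eq.~\eqref{ab} and the multinomial theorem, $a_n\le16^n$ and
$b_n\le36^n$, so all four series converge near $0$. The next theorem
contains \cite[Theorem 3.1]{Ro}, where Eq.~\eqref{TB} is written with
$u/9$ in place of $u$.

\begin{theorem}\label{3F2}
For $|u|$ sufficiently small,
\begin{gather}
A(u)=\frac1{1-4u}F_3\left(\frac{u^2}{(1-4u)^3}\right)
=\frac1{1-16u}F_3\left(\frac{-u}{(1-16u)^3}\right),\label{TA}\\
\begin{split}
\frac1{1+9u}B\left(\frac{u}{(1+9u)^2}\right)
&=\frac1{1+3u}F_4\left(\frac{u^3}{(1+3u)^4}\right)\\
&=\frac1{1+27u}F_4\left(\frac{u}{(1+27u)^4}\right).
\end{split}\label{TB}
\end{gather}
\end{theorem}

\begin{proof}
Put $s=r+1$ and $G_r(x)=\sum_k(sk)!\,\gamma_kx^k$. By
Eq.~\eqref{weights},
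\[
G_1(x)=B(x/9),\qquad G_2(x)=F_3(x/16),\qquad G_3(x)=F_4(x/27).
\]
For $n\ge0$ we have
\[
e_k(n)=(-1)^{rk}(sk)!\binom{n+k}{sk},\qquad
e_k(-1-n)=(-1)^{k}(sk)!\binom{n+rk}{sk}.
\]
The binomial series therefore gives the formal power series identities
\begin{align*}
\sum_{n=0}^\infty S_r(n)t^n
&=\frac1{1-t}G_r\left(\frac{(-t)^r}{(1-t)^{s}}\right),\\
\sum_{n=0}^\infty S_r(-1-n)t^n
&=\frac1{1-t}G_r\left(\frac{-t}{(1-t)^{s}}\right).
\end{align*}
Multiply Eq.~\eqref{domb} by $u^n$ and Eq.~\eqref{az} by $(-u)^n$, and
sum over $n\ge0$.
\end{proof}

\section{Mahler measures and transformations for the $_5F_4$ function}
\label{mahler}

For a convergent power series $F(x)=1+\sum_{n\ge1}c_nx^n$, define
\[
\Lambda_F(x)=\sum_{n=1}^\infty\frac{c_n}{n}x^n,\qquad
M_F(x)=-\log|x|-\Re\Lambda_F(x).
\]
The following expansions appear in \cite[Proposition 2.2]{Ro}. We include
their proof, which is the constant term argument of Rodriguez-Villegas
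\cite{RV}. See \cite{GR} for the same passage between Mahler measures and
their derivatives in the setting of lattice Green functions.

\begin{proposition}\label{series}
For $|w|$ sufficiently large,
\begin{align*}
2g_1(w)&=M_B(1/w^2),& g_2(w)&=M_A(1/w),\\
f_3(w)&=M_{F_3}(1/w),& f_4(w)&=M_{F_4}(1/w).
\end{align*}
\end{proposition}

\begin{proof}
Let $\CT$ denote the constant term. If $R$ is a Laurent polynomial and
$|\lambda|>\max|R|$ on the torus, then expanding the logarithm gives
\[
\m(\lambda-R)=\log|\lambda|
-\Re\sum_{n=1}^\infty\frac{\CT(R^n)}{n\lambda^n}.
\]
For $g_1$ take $R=-(x+x^{-1}+y+y^{-1}+z+z^{-1})$. Odd powers have constant
term $0$, and $\CT(R^{2n})=\sum_{i+j+k=n}(2n)!/(i!j!k!)^2=b_n$. The
polynomial defining $g_2$ is $R-w$, where
\[
R=(1+xy+xz+yz)\left(1+\frac1{xy}+\frac1{xz}+\frac1{yz}\right).
\]
Since $xy$, $xz$ and $yz$ are multiplicatively independent,
$\CT(R^n)=\sum_{i+j+k+l=n}n!^2/(i!j!k!l!)^2=a_n$. For $f_3$ the constant
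terms are $\binom{2n}{n}^2\binom{3n}{2n}=(2n)!(3n)!/n!^5$. For $f_4$ take
$\lambda=w^{1/4}$ and $R=-(x^4+y^4+z^4+1)/(xyz)$. Only powers divisible by
$4$ contribute, and $\CT(R^{4n})=(4n)!/n!^4$.
\end{proof}

\begin{theorem}[Rogers]\label{main}
For all complex $w$ with $|w|$ sufficiently large,
\begin{align}
g_1\left(3(w+w^{-1})\right)
&=\frac1{20}f_4\left(\frac{9(3+w^2)^4}{w^6}\right)
+\frac3{20}f_4\left(\frac{9(3+w^{-2})^4}{w^{-6}}\right),\label{main1}\\
g_2(w)&=-\frac1{15}f_3\left(\frac{(16-w)^3}{w^2}\right)
+\frac8{15}f_3\left(-\frac{(4-w)^3}{w}\right).\label{main2}
\end{align}
\end{theorem}

\begin{proof}
Each of the six expressions in Theorem \ref{3F2} has the form
\[
Y(u)=\frac{F(X)}{1+cu},\qquad X=\frac{\pm u^i}{(1+cu)^j},
\]
where $c=0$ and $X=u$ for $A(u)$ itself. Attach to it the polynomial
$\ell(u)=i+(i-j)cu$, so that $uX'/X=\ell(u)/(1+cu)$. Then
\begin{equation}\label{int}
\Lambda_F(X)-j\log(1+cu)
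=\int_0^u\bigl(\ell(t)Y(t)-\ell(0)\bigr)\frac{\dd t}{t}.
\end{equation}
Indeed, both sides vanish at $u=0$, and applying $u\,\dd/\dd u$ to the
left-hand side gives
\[
\frac{(F(X)-1)\ell(u)-jcu}{1+cu}=\ell(u)Y(u)-i.
\]
Taking real parts in Eq.~\eqref{int}, we find that $M_F(X)=I(\ell)$, where
\[
I(\ell)=-\ell(0)\log|u|
-\Re\int_0^u\bigl(\ell(t)Y(t)-\ell(0)\bigr)\frac{\dd t}{t}.
\]
For fixed $Y$ and $u$, this is linear in $\ell$.

Let $Y$ be the function in Eq.~\eqref{TB}, and put $u=1/(9w^2)$. Then
\begin{gather*}
9(w+w^{-1})^2=\frac{(1+9u)^2}{u},\\
\frac{9(3+w^2)^4}{w^6}=\frac{(1+27u)^4}{u},\qquad
\frac{9(3+w^{-2})^4}{w^{-6}}=\frac{(1+3u)^4}{u^3}.
\end{gather*}
By Proposition \ref{series}, the value of $g_1$ and the two values of
$f_4$ in Eq.~\eqref{main1} are $\frac12I(1-9u)$, $I(1-81u)$ and
$I(3-3u)$. Thus Eq.~\eqref{main1} follows from
\begin{equation}\label{lin1}
\tfrac12(1-9u)=\tfrac1{20}(1-81u)+\tfrac3{20}(3-3u).
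\end{equation}

Now let $Y$ be the function in Eq.~\eqref{TA}, and put $u=1/w$. Then
\[
\frac{(16-w)^3}{w^2}=-\frac{(1-16u)^3}{u},\qquad
-\frac{(4-w)^3}{w}=\frac{(1-4u)^3}{u^2}.
\]
The value of $g_2$ and the two values of $f_3$ in Eq.~\eqref{main2} are
$I(1)$, $I(1+32u)$ and $I(2+4u)$. Thus Eq.~\eqref{main2} follows from
\begin{equation}\label{lin2}
1=-\tfrac1{15}(1+32u)+\tfrac8{15}(2+4u).
\end{equation}
This proves the theorem.
\end{proof}

The same calculation, without taking real parts, gives the hypergeometric
form of the theorem.

\begin{corollary}\label{5F4}
For $|u|$ sufficiently small,
\begin{align*}
\sum_{n=1}^\infty\frac{a_n}{n}u^n
={}&\frac15\log\frac{1-16u}{(1-4u)^8}
+\frac{4u}{5(1-16u)^3}\,
{_5F_4}\left(\substack{\frac43,\frac32,\frac53,1,1\\2,2,2,2};
\frac{-108u}{(1-16u)^3}\right)\\
&+\frac{32u^2}{5(1-4u)^3}\,
{_5F_4}\left(\substack{\frac43,\frac32,\frac53,1,1\\2,2,2,2};
\frac{108u^2}{(1-4u)^3}\right)
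\end{align*}
and
\begin{align*}
\sum_{n=1}^\infty\frac{b_n}{n}\frac{u^n}{(1+9u)^{2n}}
={}&\frac25\log\frac{(1+9u)^5}{(1+27u)(1+3u)^3}\\
&+\frac{12u}{5(1+27u)^4}\,
{_5F_4}\left(\substack{\frac54,\frac32,\frac74,1,1\\2,2,2,2};
\frac{256u}{(1+27u)^4}\right)\\
&+\frac{36u^3}{5(1+3u)^4}\,
{_5F_4}\left(\substack{\frac54,\frac32,\frac74,1,1\\2,2,2,2};
\frac{256u^3}{(1+3u)^4}\right).
\end{align*}
\end{corollary}

\begin{proof}
The right-hand side of Eq.~\eqref{int} is linear in $\ell$. Apply it to
Eqs.~\eqref{lin2} and \eqref{lin1}, and use the termwise identities
\begin{align*}
\Lambda_{F_3}(x)&=12x\,
{_5F_4}\left(\substack{\frac43,\frac32,\frac53,1,1\\2,2,2,2};108x\right),\\
\Lambda_{F_4}(x)&=24x\,
{_5F_4}\left(\substack{\frac54,\frac32,\frac74,1,1\\2,2,2,2};256x\right).
\qedhere
\end{align*}
\end{proof}

These are the two $_5F_4$ transformations of \cite{Ro}; the second is
stated there with $u/9$ in place of $u$.

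\section{Conclusion}\label{conclusion}

Rogers's Mahler measure identities, together with his $_5F_4$ and $_3F_2$
transformations, thus rest on the equation $\theta^2\varphi=t\varphi$ and
on Lemma \ref{key}. His applications to $L$-values and to $1/\pi$ also use
Bertin's evaluations and known Ramanujan-type series, which we have not
revisited.

Two questions seem worth pursuing. First, $S_2$ and $S_3$ are balanced
$_4F_3$ series at $1$, so for them Eq.~\eqref{recS} is a contiguous
relation of a classical type. Lemma \ref{key} allows arbitrary weights,
however, and other non-hypergeometric weights may lead to further
transformations. Second, both sides of Eqs.~\eqref{TA} and \eqref{TB} are
integrals of rational functions over a torus, and it would be interesting
to prove them by explicit changes of variables.

\end{document}
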